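\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

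\begin{document}
\title{Continuity and higher integrability for nonlinear variational systems in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study boundary regularity for minimizers of convex vectorial integrals with $q$-growth on Lipschitz domains in $\R^d$. Difference quotients along domain variations give $\nabla u\in L^p$ at best for $p<qd/(d-1)$. For quadratic growth in three dimensions this means $p<3$, just short of continuity. The methods that go further apply only to scalar equations or to linear systems.

We prove $L^p$-estimates up to an exponent $p_*>qd/(d-1)$ in every bounded Lipschitz domain, for all $q>1$. They cover the Dirichlet problem for energies depending on the gradient or on the symmetric gradient, and the Neumann problem for energies depending on the gradient. In particular, solutions are H\"older continuous up to the boundary when $q\ge d-1$, which includes three-dimensional clamped bodies with a non-quadratic elastic energy. The proof uses the boundary layer energy that the difference quotient method discards. A planar example shows that the gain can fail for the traction problem of nonlinear elasticity.
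\end{abstract}

\section{Introduction}

We consider the elliptic system
\begin{subequations}\label{syst}
\begin{align}
&-\Div \D_AW(x,\E u)=-\Div F &&\text{in }\Omega,\label{syst1}\\
&u=u_D\qquad\text{or}\qquad \big(\D_AW(x,\E u)-F\big)n=0 &&\text{on }\partial\Omega.\label{syst2}
\end{align}
\end{subequations}
Here $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain with outer normal $n$, and $u:\Omega\to\R^N$. The symbol $\E u$ stands for the gradient $\nabla u$ or, when $N=d$, for the strain $\eps(u)=\frac12(\nabla u+\nabla u^\top)$. The density $W(x,\cdot)$ is convex, with the growth and ellipticity of $A\mapsto(\mu^2+|A|^2)^{q/2}$, where $1<q<\infty$ and $\mu\ge0$. It need not be radial, quadratic, or close to quadratic. The Lipschitz constant of $\partial\Omega$ may be arbitrarily large.

The case $d=3$, $q=2$ includes small-strain elasticity with a nonlinear stress-strain law. In this case we ask:
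\begin{center}
\emph{Are the solutions of \eqref{syst} continuous up to the boundary? Do they belong to $W^{1,p}(\Omega)$ for some $p>3$?}
\end{center}
The second property is a frequent requirement in the analysis of coupled problems. For instance, it underlies the study of damage evolution by Knees, Rossi and Zanini \cite{KRZ}, who restrict themselves to quadratic elastic energies in order to have it.

\paragraph{The regularity problem: mathematical difficulties and existing results.}
For scalar equations, continuity follows from De Giorgi's theorem. This theorem has no counterpart for systems, and minimizers of smooth uniformly convex integrals can be unbounded in the interior when $d\ge5$, see \cite{SY}. In low dimensions continuity comes instead from second derivatives. This is how Campanato \cite{Cam} treated quadratic growth in $C^2$-domains with $d\le4$; see also \cite{Beck} for systems with a right-hand side of natural growth. In a Lipschitz domain the second derivatives need not be square integrable. The perturbation theory of Gr\"oger \cite{Gro}, extended to nonlinear elasticity in \cite{HMW}, applies to such domains, but it yields only some $p>2$.

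The best available tool for nonlinear systems in Lipschitz domains is the difference quotient method of Savar\'e \cite{Sav} and of Ebmeyer and Frehse \cite{EF}. We refer to \cite{Ebm} for systems, to \cite{Kne} for power-law elasticity, and to \cite[Sec.~4]{KRZ} for a version with a unilateral constraint. The minimizer $u$ is compared with $u\circ T_h$, where
\begin{equation}\label{Th-intro}
T_h(x)=x+h\varphi(x)e,
\end{equation}
$\varphi$ is a cut-off function, and $e$ is a direction transversal to the boundary. The energy changes by $O(h)$, and convexity converts this into fractional differentiability. For $q=2$ one gets $u\in W^{\sigma,2}(\Omega)$ for all $\sigma<3/2$. In general the resulting integrability is at best
\begin{equation}\label{old-range}
\nabla u\in L^p(\Omega)\qquad\text{for }p<\frac{qd}{d-1}.
\end{equation}
When $d=3$ and $q=2$, this does not exclude discontinuous solutions that are homogeneous of degree zero about a boundary point.

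For \emph{linear} symmetric systems the threshold \eqref{old-range} has been crossed. Dahlberg and Kenig \cite{DK} treated the three-dimensional Lam\'e system. Shen \cite{Shen08} and Geng \cite{Geng} obtained $W^{1,p}$-estimates for $2\le p<\frac{2d}{d-1}+\epsilon$ under Dirichlet and Neumann conditions, respectively. These results rest on $L^2$-bounds for the nontangential maximal function of $\nabla u$, as in \cite{DKV}. Such bounds are not available for \eqref{syst}, whose linearization has merely measurable coefficients. To our knowledge, both questions above have remained open for nonlinear systems in general Lipschitz domains.

\paragraph{The regularity problem: our results.}
We answer both questions affirmatively for the Dirichlet problem, with $\E=\nabla$ or $\E=\eps$, and for the Neumann problem with $\E=\nabla$. More generally, Theorem \ref{thm:main} provides, for all $d\ge2$ and $q>1$, an exponent
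\[
p_*>\frac{qd}{d-1}
\]
such that the natural $W^{1,p}$-estimate holds for $q\le p<p_*$.

We start from the proof of the higher differentiability theorem in \cite[Sec.~4]{KRZ}, and use the same maps \eqref{Th-intro}. In that proof a change of variables produces the energy of the thin layer $\Omega\setminus T_h(\Omega)$, which has a favorable sign and is dropped. We keep this term. It shows that the average $\ell_h(x')$ of the energy density across a boundary layer of thickness $h$ is bounded in $L^1$, uniformly in $h$. This is a nonlinear form of the Rellich estimate. Let $E(r)$ be the energy in a ball of radius $r$ about a boundary point, and let $\Phi(r)=E(r)/r$. The layer estimate implies that $\Phi$ is bounded, which corresponds to \eqref{old-range}.

The new step is to show that $\Phi$ decays like a power of $r$. We prove that $u$ has an extension across $\partial\Omega$ which solves the system in a \emph{full} ball, up to an error $I(r)$ controlled by the $L^s$-mean of $\ell_h$ for some $s<1$. Interior regularity then gives
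\begin{equation}\label{iter-intro}
\Phi(\tau r)\le\tfrac12\Phi(r)+CI(r)
\end{equation}
for a fixed $\tau\in(0,1)$. The error need not be small at any given scale. However, an $L^s$-mean with $s<1$ does not detect mass concentrated at the center of the ball. Hence the errors are summable over geometric scales, and their sum is bounded by the layer estimate itself. This forces the decay of $\Phi$.

From the decay we pass to a reverse H\"older inequality by a decomposition into layers, as is done for linear systems in \cite{Shen08}. The global estimate then follows from the real-variable method of Caffarelli and Peral \cite{CP}, in the form given by Shen \cite{ShenBook}.

\paragraph{The traction problem.}
The Neumann problem with $\E=\eps$ is absent from Theorem \ref{thm:main} because the statement is false for it. In Theorem \ref{thm:traction} we construct a uniformly convex elastic energy with quadratic growth, a plane sector of opening less than $2\pi$, and a solution that is traction-free on both faces and homogeneous of degree $1/2$. Its strain is not in $L^4$, and $4=qd/(d-1)$ in this case. In linear isotropic elasticity this singularity requires a crack \cite{Wil}. We do not decide whether solutions of the three-dimensional traction problem are continuous, and we do not treat mixed boundary conditions.

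\paragraph{Plan of the paper.}
Section \ref{s:2} collects the assumptions and some elementary inequalities. The main result is stated in Section \ref{s:3}. In Section \ref{s:4} we derive the interior estimate and the layer estimate by domain variations. Section \ref{s:5} contains the proof of \eqref{iter-intro} and its consequences. The main result is proved in Section \ref{s:6}, with the help of a real-variable theorem recalled in Appendix \ref{s:A}. Section \ref{s:7} is devoted to the traction problem.

\section{Preliminaries}\label{s:2}
\subsection{Set-up}

\paragraph{Notation.}
We write $x=(x',x_d)$, $B_r=B_r(0)$, $\Delta_r=\{x'\in\R^{d-1}:|x'|<r\}$ and $q'=q/(q-1)$. For a ball $B$, the concentric ball with $k$ times its radius is $kB$. We set $\E u=\Pi\nabla u$, where either $\Pi$ is the identity on $\M=\R^{N\times d}$, or $N=d$ and $\Pi$ is the orthogonal projection onto $\M=\R^{d\times d}_{\rm sym}$. We treat two boundary value problems:
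\begin{itemize}
\item[(D)] the Dirichlet problem, with $\E=\nabla$ or $\E=\eps$;
\item[(N)] the Neumann problem, with $\E=\nabla$.
\end{itemize}
Unless stated otherwise, $c$ and $C$ are positive constants depending only on the \emph{structural data} $d,N,q,\nu,\Lambda,L$ introduced below. Additional dependences are shown by subscripts. We write $a\simeq b$ if $ca\le b\le Ca$.

\paragraph{The energy density.}
Fix $1<q<\infty$, $\mu\ge0$ and $0<\nu\le\Lambda$. Let $\W$ be the class of all $W\in C^1(\M)$ with $W(0)=0$, $\D W(0)=0$ and, for all $A\ne B$ in $\M$,
\begin{subequations}\label{structure}
\begin{align}
(\D W(A)-\D W(B)):(A-B)&\ge\nu(\mu+|A|+|B|)^{q-2}|A-B|^2,\label{mono}\\
|\D W(A)-\D W(B)|&\le\Lambda(\mu+|A|+|B|)^{q-2}|A-B|.\label{lip}
\end{align}
\end{subequations}

\begin{assumption}\label{ass:W}
For every $x\in\overline\Omega$ we have $W(x,\cdot)\in\W$. There is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that
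\[
|\D_AW(x,A)-\D_AW(y,A)|\le\omega(|x-y|)(\mu+|A|)^{q-1}\qquad\text{for all }x,y\in\overline\Omega,\ A\in\M.
\]
\end{assumption}

\paragraph{Useful inequalities.}
We put
\[
V(A)=(\mu+|A|)^{\frac{q-2}2}A,\qquad H(A)=(\mu+|A|)^q,\qquad q_0=\min\{2,q\}.
\]
For $W\in\W$ the following equivalences are standard, see e.g.\ \cite{DE}:
\begin{equation}\label{equiv}
|V(A)-V(B)|^2\simeq(\mu+|A|+|B|)^{q-2}|A-B|^2\simeq W(B)-W(A)-\D W(A):(B-A).
\end{equation}
In particular,
\begin{gather}
W(A)\simeq|V(A)|^2,\qquad H(A)\simeq\mu^q+|V(A)|^2,\qquad|\D W(A)|\le\Lambda H(A)^{1/q'},\label{growth}\\
|W(A+hB)-W(A)-h\,\D W(A):B|\le C|h|^{q_0}(\mu+|A|+|B|)^q\qquad\text{for }|h|\le1.\label{taylor}
\end{gather}
Moreover, for every $\eta\in(0,1)$,
\begin{equation}\label{q-V}
|A-B|^q\le\eta H(A)+C_\eta|V(A)-V(B)|^2.
\end{equation}
Indeed, if $|A-B|^q>\eta H(A)$, then $|A-B|\le\mu+|A|+|B|\le C_\eta|A-B|$, and \eqref{equiv} applies.

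We use Korn's inequality $\|\nabla u\|_{L^q}\le C\|\E u\|_{L^q}$ in three situations:
\begin{itemize}
\item[(K1)] on $\R^d$, for compactly supported $u$;
\item[(K2)] on $B_1$, after subtracting from $u$ a suitable affine map $a$ with $\E a=0$;
\item[(K3)] on $B_1$, for $u$ vanishing on $B_1\cap\{x_d<-L|x'|\}$.
\end{itemize}

\begin{lemma}[Comparison]\label{l:comp}
Let $W\in\W$, let $U$ be a bounded open set, and let $w,v\in W^{1,q}(U;\R^N)$ and $K\ge0$ satisfy
\[
\int_U(\D W(\E w)-\D W(\E v)):\E(w-v)\dd x\le K^{1/q'}\|\E(w-v)\|_{L^q(U)}.
\]
Then, for every $\eta\in(0,1)$,
\[
\int_U|\E(w-v)|^q\dd x\le\eta\int_UH(\E w)\dd x+C_\eta K.
\]
\end{lemma}
\begin{proof}
Call the left-hand side $Y$. By \eqref{q-V}, \eqref{equiv} and \eqref{mono} we have $Y\le\frac\eta2\int_UH(\E w)\dd x+C_\eta K^{1/q'}Y^{1/q}$. Young's inequality concludes the proof.
\end{proof}

\subsection{Geometric assumptions and local solutions}

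For a Lipschitz function $\psi:\R^{d-1}\to\R$ we set
\[
\delta(x)=x_d-\psi(x'),\qquad\Omega_\psi=\{\delta>0\}.
\]
\paragraph{Assumption on the domain.}
\begin{itemize}
\item[(A$_\Omega$)] $\Omega\subset\R^d$ is bounded, open and connected. There are $L,R_\Omega>0$ such that for every $x_0\in\partial\Omega$, in suitable Cartesian coordinates, $\Omega\cap B_{R_\Omega}(x_0)=\Omega_\psi\cap B_{R_\Omega}(x_0)$ for some $L$-Lipschitz function $\psi$.
\end{itemize}

\begin{definition}[Local solution]\label{d:local}
Let $W\in\W$, let $B$ be a ball, and let $\mathcal O$ be $\Omega$ or $\Omega_\psi$. Put
\[
X_B=\{u\in W^{1,q}(B;\R^N):u=0\text{ a.e.\ in }B\setminus\mathcal O\}\ \text{ in case (D)},\qquad X_B=W^{1,q}(B\cap\mathcal O;\R^N)\ \text{ in case (N)}.
\]
A function $\zeta\in X_B$ is \emph{admissible} if it vanishes outside a compact subset of $B$. We call $u\in X_B$ a \emph{local solution} in $B$ if
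\[
\int_{B\cap\mathcal O}\D W(\E u):\E\zeta\dd x=0\qquad\text{for all admissible }\zeta.
\]
If this holds with $\mathcal O=\R^d$, we call $u$ an \emph{interior solution} in $B$.
\end{definition}

By \eqref{equiv}, a local or interior solution satisfies, for every admissible $\zeta$,
\begin{equation}\label{minimal}
c\int_{B\cap\mathcal O}|V(\E(u+\zeta))-V(\E u)|^2\dd x\le\int_{B\cap\mathcal O}\big(W(\E(u+\zeta))-W(\E u)\big)\dd x.
\end{equation}
The class $\W$ is invariant under rotations of the coordinates; if $\E=\eps$, we rotate the components of $u$ as well. The rescaling $u\mapsto r^{-1}u(x_0+r\,\cdot)$ preserves $W$ and $L$. We can therefore prove the local estimates on the unit ball.

\section{The boundary value problems}\label{s:3}

Let $X=W^{1,q}_0(\Omega;\R^N)$ in case (D). In case (N) let $X=W^{1,q}(\Omega;\R^N)$ and $u_D=0$.

\begin{definition}[Weak solution]
Let $F\in L^{q'}(\Omega;\R^{N\times d})$ and $u_D\in W^{1,q}(\Omega;\R^N)$. A function $u\in u_D+X$ is a \emph{weak solution} of \eqref{syst} if
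\begin{equation}\label{weak}
\int_\Omega\D_AW(x,\E u):\E\zeta\dd x=\int_\Omega F:\nabla\zeta\dd x\qquad\text{for all }\zeta\in X.
\end{equation}
\end{definition}

Weak solutions are the minimizers of $\int_\Omega(W(x,\E u)-F:\nabla u)\dd x$ on $u_D+X$. They exist and are unique, up to a constant in case (N).

\begin{theorem}[Global higher integrability]\label{thm:main}
Let Assumption \ref{ass:W} and (A$_\Omega$) hold, and consider problem (D) or (N). There is an exponent
\[
p_*=p_*(d,N,q,\nu,\Lambda,L)>\frac{qd}{d-1}
\]
with the following property. If $q\le p<p_*$, $F\in L^{p/(q-1)}(\Omega;\R^{N\times d})$ and $u_D\in W^{1,p}(\Omega;\R^N)$, then every weak solution belongs to $W^{1,p}(\Omega;\R^N)$, and
\begin{equation}\label{main-est}
\int_\Omega|\nabla u|^p\dd x\le C\int_\Omega\Big(\mu^p+|F|^{\frac p{q-1}}+|\nabla u_D|^p\Big)\dd x.
\end{equation}
The constant $C$ depends only on the structural data, $p$, $\omega$ and $\Omega$.
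\end{theorem}

The proof is given in Section \ref{s:6}. If $q\ge d-1$, then $p_*>d$, and Morrey's embedding gives the following consequence.

\begin{corollary}[Continuity up to the boundary]\label{cor:main}
In the setting of Theorem \ref{thm:main}, let $q\ge d-1$; in particular, we may take $d=3$ and $q=2$. Suppose that $F\in L^{p/(q-1)}$ and $u_D\in W^{1,p}$ for some $p>d$. Then every weak solution belongs to $W^{1,\tilde p}(\Omega;\R^N)$ for some $\tilde p>d$, and is H\"older continuous on $\overline\Omega$.
\end{corollary}

\begin{remark}[Optimality]
For $q=2$ and $d\in\{2,3\}$, no exponent larger than $qd/(d-1)$ is admissible in all Lipschitz domains, even for the Laplacian \cite{JK}. So $p_*$ has to depend on $L$.
\end{remark}

\begin{example}
Let $d=3$, and let $g\in C^0(\overline\Omega)$ be positive. The density
\[
W(x,A)=g(x)\big(|\mathrm{dev}\,A|^2+(\tr A)_+^2\big)+(\tr A)_-^2,\qquad A\in\R^{3\times3}_{\rm sym},
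\]
describes a material whose stiffness is degraded in shear and tension, but not in compression; cf.\ \cite{AN} for its planar version. It satisfies Assumption \ref{ass:W} with $q=2$. By Corollary \ref{cor:main}, the displacement of a clamped body of this material lies in $W^{1,p}$ for some $p>3$, in every Lipschitz domain and for all data as in that corollary.
\end{example}

\section{Domain variations}\label{s:4}

In this section and the next, $W\in\W$ does not depend on $x$. Fix $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_{1/2}$. For a unit vector $e$, define $T_h$ by \eqref{Th-intro}. There is $h_0\in(0,1/4)$ such that, for $|h|\le h_0$, the map $T_h$ is a diffeomorphism of $B_1$ with $\det\nabla T_h\ge1/2$.

\begin{lemma}[Expansion of the energy]\label{l:exp}
Let $|h|\le h_0$, let $U\subset B_1$ be open with $T_h(U)\subset U$, and let $u\in W^{1,q}(U;\R^N)$. Put
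\[
b=\D W(\E u):\Pi(\partial_eu\otimes\nabla\varphi)-W(\E u)\,\partial_e\varphi.
\]
Then $|b|\le C(\mu+|\nabla u|)^q$, and
\[
\bigg|\int_UW(\E(u\circ T_h))\dd x-\int_{T_h(U)}\big(W(\E u)+hb\big)\dd y\bigg|\le C|h|^{q_0}\int_U(\mu+|\nabla u|)^q\dd y.
\]
\end{lemma}
\begin{proof}
The bound on $b$ follows from \eqref{growth}. With $y=T_h(x)$, the first integral equals
\[
\int_{T_h(U)}\frac{W\big(\E u(y)+h\,\Pi(\partial_eu(y)\otimes\nabla\varphi(x))\big)}{1+h\,\partial_e\varphi(x)}\dd y.
\]
We expand the numerator by \eqref{taylor} and use $|\nabla\varphi(x)-\nabla\varphi(y)|\le C|h|$.
\end{proof}

\subsection{Interior higher integrability}

Interior estimates of the following kind are classical. We need only an exponent larger than $d/(d-1)$, and we include the short proof. Set
\begin{equation}\label{gamma}
\gamma=\frac{1+q_0}2\in(1,q_0),\qquad\chi=\frac d{d-\gamma}.
\end{equation}

\begin{lemma}\label{l:int}
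Let $v$ be an interior solution in $B_r$. Then
\begin{gather}
\Big(\fint_{B_{r/4}}H(\E v)^\chi\dd x\Big)^{1/\chi}\le C\fint_{B_r}H(\E v)\dd x,\label{int-RH}\\
\int_{B_{\tau r}}H(\E v)\dd x\le C\tau^\gamma\int_{B_r}H(\E v)\dd x\qquad\text{for }0<\tau\le\tfrac14.\label{int-decay}
\end{gather}
\end{lemma}
\begin{proof}
Let $r=1$ and $E=\int_{B_1}H(\E v)\dd x$. By (K2) we may assume that $\int_{B_1}(\mu+|\nabla v|)^q\dd x\le CE$. We apply \eqref{minimal} with $\zeta=v\circ T_h-v$ and with $\zeta=v\circ T_{-h}-v$, and add the two inequalities. By Lemma \ref{l:exp} with $U=B_1$, the terms linear in $h$ cancel. Since $T_h$ is a translation on $B_{1/2}$, we obtain
\[
\int_{B_{1/2}}|V(\E v(x+he))-V(\E v(x))|^2\dd x\le C|h|^{q_0}E\qquad\text{for }|e|=1,\ |h|\le h_0.
\]
As $\gamma<q_0$, the function $V(\E v)$ lies in $W^{\gamma/2,2}(B_{1/4})$, with squared norm at most $CE$. This space embeds into $L^{2\chi}(B_{1/4})$. Together with \eqref{growth}, this gives \eqref{int-RH}. H\"older's inequality then gives \eqref{int-decay}, because $d(1-1/\chi)=\gamma$.
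\end{proof}

\subsection{The energy of a boundary layer}

From here to the end of Section \ref{s:5}, $\psi$ is $L$-Lipschitz with $\psi(0)=0$, and $u$ is a local solution in $B_R$ with $\mathcal O=\Omega_\psi$. Note that $\delta$ is $(1+L)$-Lipschitz. For $0<r\le R$ we set
\[
E(r)=\int_{B_r\cap\Omega_\psi}H(\E u)\dd x,\qquad\Phi(r)=\frac{E(r)}r.
\]

\begin{proposition}[Layer estimate]\label{p:layer}
For all $0<r\le R$ and $h>0$,
\begin{equation}\label{layer}
\int_{B_{r/4}\cap\{0<\delta<h\}}H(\E u)\dd x\le Ch\,\Phi(r).
\end{equation}
Consequently,
\begin{equation}\label{almost-mono}
\Phi(\rho)\le C\Phi(r)\qquad\text{for }0<\rho\le r\le R.
\end{equation}
\end{proposition}
\begin{proof}
We may take $r=1$ and $h\le h_0$. Let $S_h=B_{1/4}\cap\{0<\delta<h\}$. Since $|B_1\cap\Omega_\psi|\ge c$, we have $\mu^q\le CE(1)$. In view of \eqref{growth} and $|S_h|\le Ch$, it suffices to prove
\begin{equation}\label{layer-V}
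\int_{S_h}|V(\E u)|^2\dd x\le ChE(1).
\end{equation}

\emph{Case (D).} Take $e=-e_d$. Then $T_h$ maps $B_1\setminus\Omega_\psi$ into itself, so $u\circ T_h-u$ is admissible. By \eqref{minimal}, Lemma \ref{l:exp} with $U=B_1$, and (K3),
\[
\int_{B_1\cap\Omega_\psi}|V(\E(u\circ T_h))-V(\E u)|^2\dd x\le Ch\int_{B_1}(\mu+|\nabla u|)^q\dd x\le ChE(1).
\]
The function $u\circ T_h$ vanishes on the open set $S_h$. This gives \eqref{layer-V}.

\emph{Case (N).} Take $e=e_d$ and $U=B_1\cap\Omega_\psi$. Then $T_h(U)\subset U$, and $u\circ T_h-u$ is admissible. By \eqref{minimal} and Lemma \ref{l:exp},
\[
0\le\int_U\big(W(\nabla(u\circ T_h))-W(\nabla u)\big)\dd x\le-\int_{U\setminus T_h(U)}W(\nabla u)\dd x+ChE(1).
\]
Each $y\in S_h$ is the image under $T_h$ of $y-he_d\notin U$. Hence $S_h\subset U\setminus T_h(U)$, and \eqref{layer-V} follows from \eqref{growth}.

Finally, \eqref{almost-mono} is trivial for $\rho\ge r/4$. For smaller $\rho$ we use \eqref{layer} with $h=(1+L)\rho$.
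\end{proof}

\section{A priori estimates at the boundary}\label{s:5}

Let $c_0=\frac1{8(1+L)}$. For $0<h<R/8$ and $x'\in\Delta_{c_0R}$ we define
\[
\ell_h(x')=\frac1h\int_0^hH\big(\E u(x',\psi(x')+t)\big)\dd t.
\]
The points in this integral lie in $B_{R/4}$. Hence \eqref{layer} yields
\begin{equation}\label{ell-L1}
\int_{\Delta_{c_0R}}\ell_h\dd x'\le C\Phi(R)\qquad\text{for }0<h<R/8.
\end{equation}
We fix $s=s(d,q)\in(0,1)$ so close to $1$ that
\begin{equation}\label{s-choice}
sq>1,\qquad sq'>1,\qquad s>\frac{d-1}d,
\end{equation}
and that the trace operator maps $W^{1,q}(\R^d)$ continuously into $L^{(sq')'}(\R^{d-1})$. This is possible because $(sq')'\searrow q$ as $s\nearrow1$. For $0<r\le c_0R$ we put
\[
I(r)=\liminf_{h\to0}\ r^{d-1}\Big(\fint_{\Delta_r}\ell_h^{\,s}\dd x'\Big)^{1/s}.
\]
The quantity $rI(r)$ scales like $E(r)$. Since $\ell_h\ge\mu^q$, we have $\mu^qr^d\le rI(r)$.

\subsection{Extension across the boundary}

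\begin{lemma}\label{l:ext}
Let $0<r\le c_0R$. There is $\tilde u\in W^{1,q}(B_r;\R^N)$, equal to $u$ on $B_r\cap\Omega_\psi$, such that
\begin{gather}
\int_{B_r\setminus\Omega_\psi}H(\E\tilde u)\dd x\le CrI(r),\label{ext1}\\
\bigg|\int_{B_r}\D W(\E\tilde u):\E\zeta\dd x\bigg|\le C\big(rI(r)\big)^{1/q'}\|\E\zeta\|_{L^q(B_r)}\qquad\text{for all }\zeta\in W^{1,q}_0(B_r;\R^N).\label{ext2}
\end{gather}
\end{lemma}
\begin{proof}
We may assume that $r=1$ and $\zeta\in C_c^\infty(B_1;\R^N)$.

\emph{Case (D).} Take $\tilde u=u$, which vanishes outside $\Omega_\psi$. Then \eqref{ext1} follows from $\mu^q\le I(1)$. Let $\eta_h=\min\{1,\delta_+/h\}$ and $\zeta_0(x')=\zeta(x',\psi(x'))$. The function $\eta_h\zeta$ is admissible. Using \eqref{growth} and Jensen's inequality, we find
\begin{align*}
\bigg|\int_{B_1}\eta_h\,\D W(\E u):\E\zeta\dd x\bigg|&\le\frac Ch\int_{B_1\cap\{0<\delta<h\}}H(\E u)^{1/q'}|\zeta|\dd x\\
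&\le C\int_{\Delta_1}\ell_h^{1/q'}\big(|\zeta_0|+h\|\nabla\zeta\|_{L^\infty}\big)\dd x'.
\end{align*}
By \eqref{ell-L1}, the term containing $\|\nabla\zeta\|_{L^\infty}$ tends to zero with $h$. For the other term, H\"older's inequality gives
\[
\int_{\Delta_1}\ell_h^{1/q'}|\zeta_0|\dd x'\le\Big(\int_{\Delta_1}\ell_h^{\,s}\dd x'\Big)^{\frac1{sq'}}\|\zeta_0\|_{L^{(sq')'}(\Delta_1)}.
\]
We flatten the graph by the bi-Lipschitz map $x\mapsto(x',\delta(x))$. The choice of $s$, Poincar\'e's inequality and (K1) then bound the last norm by $C\|\E\zeta\|_{L^q(B_1)}$. Taking the lower limit as $h\to0$ and recalling that $\D W(0)=0$, we obtain \eqref{ext2}.

\emph{Case (N).} For $x'\in\Delta_1$ let
\[
u_h(x')=\frac1h\int_0^hu(x',\psi(x')+t)\dd t.
\]
As $h\to0$, these functions converge in $L^q(\Delta_1)$ to the trace $u_0$ of $u$ on the graph. Since $\E=\nabla$, Jensen's inequality gives $|\nabla u_h|^q\le C\ell_h$. As $sq>1$, weak lower semicontinuity yields
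\[
u_0\in W^{1,sq}(\Delta_1;\R^N),\qquad\|\nabla u_0\|_{L^{sq}(\Delta_1)}^q\le CI(1).
\]
By the last condition in \eqref{s-choice}, $W^{1,sq}(\Delta_1)$ embeds into the trace space $W^{1-1/q,q}(\Delta_1)$. We subtract the mean of $u_0$, extend, and add the mean back. This gives $z\in W^{1,q}(\Delta_1\times(-1-L,0);\R^N)$ with $z(\cdot,0)=u_0$ and $\|\nabla z\|_{L^q}^q\le CI(1)$.

Set $\tilde u(x)=z(x',\delta(x))$ on $B_1\setminus\Omega_\psi$. The traces from the two sides agree, so $\tilde u\in W^{1,q}(B_1;\R^N)$, and \eqref{ext1} holds. The restriction of $\zeta$ to $\Omega_\psi$ is admissible. Hence only $B_1\setminus\Omega_\psi$ contributes to the integral in \eqref{ext2}, and \eqref{ext2} follows from \eqref{growth} and \eqref{ext1}.
\end{proof}

\begin{lemma}\label{l:step}
There is $\tau\in(0,1/4]$, depending only on the structural data, such that
\begin{equation}\label{step}
\Phi(\tau r)\le\tfrac12\Phi(r)+CI(r)\qquad\text{for }0<r\le c_0R.
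\end{equation}
\end{lemma}
\begin{proof}
Let $\tilde u$ be as in Lemma \ref{l:ext}, and let $v$ minimize $\int_{B_r}W(\E v)\dd x$ on $\tilde u+W^{1,q}_0(B_r;\R^N)$. Then $v$ is an interior solution in $B_r$. Put
\[
\tilde E=\int_{B_r}H(\E\tilde u)\dd x\le E(r)+CrI(r),\qquad Y=\int_{B_r}|\E(\tilde u-v)|^q\dd x.
\]
By \eqref{ext2} with $\zeta=\tilde u-v$, Lemma \ref{l:comp} applies with $K=CrI(r)$. For $\tau\in(0,1/4]$ and $\eta=\tau^\gamma$ it gives $Y\le\tau^\gamma\tilde E+C_\tau rI(r)$. With \eqref{int-decay} we deduce
\[
E(\tau r)\le C\int_{B_{\tau r}}H(\E v)\dd x+CY\le C\tau^\gamma(\tilde E+Y)+CY\le C\tau^\gamma E(r)+C_\tau rI(r).
\]
Divide by $\tau r$. Since $\gamma>1$, we can fix $\tau$ with $C\tau^{\gamma-1}\le\frac12$.
\end{proof}

\subsection{Improved decay of the energy}

The next result improves the bound $E(\rho)\le C\rho$ contained in \eqref{almost-mono}. It is the central step of the proof.

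\begin{proposition}\label{p:decay}
There is $\alpha\in(0,\gamma-1)$, depending only on the structural data, such that
\begin{equation}\label{decay}
E(\rho)\le C\Big(\frac\rho R\Big)^{1+\alpha}E(R)\qquad\text{for }0<\rho\le R.
\end{equation}
\end{proposition}
\begin{proof}
Let $r_k=\tau^kc_0R$ for $k\ge0$. We divide the proof into two claims.

\smallskip\noindent\textbf{Claim 1:} \emph{$\sum_{k\ge0}I(r_k)\le C\Phi(R)$.}

Let $\kappa=(1-s)/2$. The function $|x'|^{-\kappa s/(1-s)}=|x'|^{-s/2}$ is integrable on $\Delta_1$. By H\"older's inequality with exponents $1/s$ and $1/(1-s)$, and by scaling,
\[
r^{d-1}\Big(\fint_{\Delta_r}\ell_h^{\,s}\dd x'\Big)^{1/s}\le C\int_{\Delta_r}\Big(\frac{|x'|}r\Big)^\kappa\ell_h\dd x'.
\]
For every $x'\ne0$ we have
\[
\sum_{k:\,r_k>|x'|}\Big(\frac{|x'|}{r_k}\Big)^\kappa\le\frac1{1-\tau^\kappa}.
\]
Fatou's lemma for series and \eqref{ell-L1} therefore give
\[
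\sum_{k\ge0}I(r_k)\le C\liminf_{h\to0}\int_{\Delta_{r_0}}\ell_h\dd x'\le C\Phi(R).
\]

\noindent\textbf{Claim 2:} \emph{there is a structural constant $\tau_0\in(0,1)$ with $\Phi(\tau_0R)\le\frac12\Phi(R)$.}

We sum \eqref{step} over $r=r_0,\dots,r_{n-1}$ and use Claim 1. This gives
\[
\sum_{k=0}^n\Phi(r_k)\le2\Phi(r_0)+C\sum_{k\ge0}I(r_k)\le C\Phi(R),
\]
with $C$ independent of $n$. By \eqref{almost-mono}, each term on the left is at least $c\,\Phi(r_n)$. Thus $\Phi(r_n)\le C\Phi(R)/(n+1)$, and we take $\tau_0=\tau^nc_0$ with $n$ large.

\smallskip
The function $u$ is a local solution in every smaller concentric ball. Iterating Claim 2, we get $\Phi(\tau_0^jR)\le2^{-j}\Phi(R)$ for all $j$. Together with \eqref{almost-mono}, this proves \eqref{decay} for every positive $\alpha\le\log2/\log(1/\tau_0)$.
\end{proof}

\subsection{A reverse H\"older inequality}

Set
\begin{equation}\label{chi0}
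\chi_0=1+\frac1{d-1-\alpha/2},\qquad c_1=\frac1{32(1+L)}.
\end{equation}
Since $0<\alpha<\gamma-1\le\frac12$, we have $\frac d{d-1}<\chi_0\le\chi$.

\begin{proposition}\label{p:RH}
The local solution $u$ satisfies
\[
\Big(R^{-d}\int_{B_{c_1R}\cap\Omega_\psi}H(\E u)^{\chi_0}\dd x\Big)^{1/\chi_0}\le CR^{-d}E(R).
\]
\end{proposition}
\begin{proof}
Let $R=1$ and write $H=H(\E u)$. On $B_{c_1}$ we have $\delta\le1/32$. For $t=2^{-j}$, $j\ge6$, consider the layer
\[
\Sigma_t=B_{c_1}\cap\{t<\delta\le2t\}.
\]
Choose balls $B^i$ of radius $t/(2(1+L))$, centered at points $x_i\in\Sigma_t$, such that the balls $\frac14B^i$ cover $\Sigma_t$ and the balls $B^i$ have bounded overlap. They are contained in $B_{1/4}\cap\{0<\delta<3t\}$. Hence \eqref{layer} gives
\begin{equation}\label{sum-balls}
\sum_i\int_{B^i}H\dd x\le CtE(1).
\end{equation}
Let $\hat x_i=(x_i',\psi(x_i'))$. Then $B^i\subset B_{3t}(\hat x_i)\subset B_{1/2}(\hat x_i)\subset B_1$. Proposition \ref{p:decay}, applied with center $\hat x_i$, gives
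\begin{equation}\label{one-ball}
\int_{B^i}H\dd x\le Ct^{1+\alpha}E(1).
\end{equation}
In each $B^i$ the function $u$ is an interior solution. By \eqref{int-RH}, \eqref{one-ball} and \eqref{sum-balls},
\[
\int_{\Sigma_t}H^{\chi_0}\dd x\le Ct^{-d(\chi_0-1)}\sum_i\Big(\int_{B^i}H\dd x\Big)^{\chi_0}\le Ct^{\,1-(\chi_0-1)(d-1-\alpha)}E(1)^{\chi_0}.
\]
The last exponent of $t$ is positive by \eqref{chi0}. We conclude by summing over $j$.
\end{proof}

\begin{corollary}\label{c:RH}
Assume (A$_\Omega$), and let $B$ be any ball of radius $r\le R_\Omega$. Every local solution $v$ in $4B$, with $\mathcal O=\Omega$, satisfies
\begin{equation}\label{RH}
\Big(\fint_{2B}\mathbf 1_\Omega H(\E v)^{\chi_0}\dd x\Big)^{1/\chi_0}\le C\fint_{4B}\mathbf 1_\Omega H(\E v)\dd x.
\end{equation}
\end{corollary}
\begin{proof}
Let $k=4+5/c_1$. Cover $2B$ by at most $C$ balls $B'$ of radius $r'=r/k$ with centers in $2B$, so that $kB'\subset4B$. Only those that meet $\Omega$ matter. If $4B'\subset\Omega$, we apply \eqref{int-RH} in $4B'$. Otherwise $4B'$ contains a point $x_0\in\partial\Omega$. With $R=5r'/c_1\le R_\Omega$ we then have $B'\subset B_{c_1R}(x_0)$ and $B_R(x_0)\subset kB'$, and we apply Proposition \ref{p:RH}. Adding these estimates gives \eqref{RH}.
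\end{proof}

\section{Proof of Theorem \ref{thm:main} on global higher integrability}\label{s:6}

We prove the theorem with $p_*=q\chi_0$, which exceeds $qd/(d-1)$. Let $w=u-u_D\in X$, and define on $\R^d$
\[
G=\mathbf 1_\Omega H(\E w),\qquad g=\mathbf 1_\Omega\big(|F|^{q'}+|\nabla u_D|^q\big).
\]

\paragraph{Step 1: energy estimate.}
By \eqref{lip}, and by Young's inequality if $q>2$, for every $\lambda\in(0,1)$ we have
\begin{equation}\label{shift}
|\D_AW(x,\E u)-\D_AW(x,\E w)|\le\lambda G^{1/q'}+C_\lambda|\nabla u_D|^{q-1}\qquad\text{in }\Omega.
\end{equation}
We test \eqref{weak} with $w$ and use \eqref{mono}, \eqref{growth}, (K1), and \eqref{shift} with $\lambda$ small. This gives
\begin{equation}\label{energy}
\int_\Omega G\dd x\le C\int_\Omega(\mu^q+g)\dd x,
\end{equation}
which settles the case $p=q$. From now on, let $q<p<p_*$.

\paragraph{Step 2: comparison with local solutions.}
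Let $B$ be a ball of radius $r\le R_\Omega$ such that $4B$ meets $\Omega$, with $r$ so small that $|\Omega\setminus4B|>0$. Pick $x_B\in4B\cap\Omega$ and put $W_B=W(x_B,\cdot)\in\W$. Let $v$ minimize $\int_\Omega W_B(\E v)\dd x$ among all $v\in X$ with $v=w$ a.e.\ in $\Omega\setminus4B$. The minimizer exists by Poincar\'e's inequality and (K1). It is a local solution in $4B$ for the density $W_B$; in case (D) we extend it by zero.

Let $\zeta=w-v$. The equation for $v$ and \eqref{weak} give
\[
\int_\Omega(\D W_B(\E w)-\D W_B(\E v)):\E\zeta\dd x=\int_\Omega\big(\D W_B(\E w)-\D_AW(x,\E u)\big):\E\zeta\dd x+\int_\Omega F:\nabla\zeta\dd x.
\]
All three integrands vanish outside $4B$. By Assumption \ref{ass:W}, \eqref{shift} and (K1), Lemma \ref{l:comp} applies on $4B\cap\Omega$ with
\[
K=C\big(\lambda+\omega(8r)\big)^{q'}\int_{4B}G\dd x+C_\lambda\int_{4B}g\dd x.
\]
Given $\eta\in(0,1)$, we use that lemma with $\eta/2$ and then take $\lambda$ and $r$ small. We obtain $r_\eta>0$, depending also on $\omega$ and $\Omega$, such that
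\begin{equation}\label{close}
\int_{4B\cap\Omega}|\E\zeta|^q\dd x\le\eta\int_{4B}G\dd x+C_\eta\int_{4B}g\dd x\qquad\text{if }r\le r_\eta.
\end{equation}

\paragraph{Step 3: conclusion.}
We apply Theorem \ref{thm:shen} with $p_1=2p/q$, $p_2=2\chi_0$, and
\[
\mathsf F=G^{1/2},\qquad\mathsf R_B=2^{q/2}\mathbf 1_\Omega H(\E v)^{1/2},\qquad\mathsf F_B=2^{q/2}\mathbf 1_\Omega|\E\zeta|^{q/2},\qquad f=(2^qC_\eta g)^{1/2}.
\]
If $4B$ does not meet $\Omega$, we take $\mathsf R_B=\mathsf F_B=0$. Clearly $\mathsf F\le\mathsf R_B+\mathsf F_B$. By \eqref{RH} and \eqref{close}, condition \eqref{A1} holds with a structural constant $N_1$ that does not depend on $\eta$. We now fix $\eta$ with $(2^q\eta)^{1/2}\le\eta_0$. Then \eqref{close} gives \eqref{A2} for every ball of radius at most $r_\eta$.

Cover $\overline\Omega$ by finitely many balls $B_0$ of radius $r_\eta$. Theorem \ref{thm:shen} and \eqref{energy} yield
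\[
\int_\Omega|\E w|^p\dd x\le C\int_\Omega\big(\mu^p+g^{p/q}\big)\dd x.
\]
If $\E=\eps$, we extend $w$ by zero and apply (K1) with exponent $p$ to its mollifications. This gives the same bound for $\nabla w$. Hence \eqref{main-est} holds, and $u\in W^{1,p}(\Omega;\R^N)$ because $\Omega$ is a Lipschitz domain. \qed

\section{The traction problem}\label{s:7}

In case (N) of Lemma \ref{l:ext} we used that the layer energy controls the tangential derivatives of $u$. If $W$ depends only on the strain, the boundary can bend at no cost in layer energy. The following example shows that this is a real obstruction.

\begin{theorem}\label{thm:traction}
Let $d=q=2$ and $\M=\R^{2\times2}_{\rm sym}$. There are a positively $2$-homogeneous density $W\in\W$, for suitable $\nu$ and $\Lambda$, an angle $\theta_0\in(\pi,2\pi)$, and a field $F\in L^\infty(\Omega;\M)$ on the sector $\Omega=\{0<r<1,\ 0<\theta<\theta_0\}$ with the following property. The problem
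\begin{equation}\label{traction}
\int_\Omega\D W(\eps(u)):\eps(\zeta)\dd x=\int_\Omega F:\eps(\zeta)\dd x\qquad\text{for all }\zeta\in W^{1,2}(\Omega;\R^2)
\end{equation}
has a solution $u\in W^{1,2}(\Omega;\R^2)$ that is homogeneous of degree $1/2$ and satisfies $\eps(u)\notin L^4(\Omega;\M)$.
\end{theorem}

The construction perturbs the classical opening mode at a crack tip. The identity in Step 4 below is a form of the conservation law behind the $J$-integral \cite{Rice}.

\begin{proof}
\textbf{Step 1: the density.}
For $\sigma\in\M$ let $Z(\sigma)=\sigma_{11}-\sigma_{22}+2i\sigma_{12}$. Choose a positively $2$-homogeneous function $W_1$, smooth away from $0$, such that
\[
W_1(\sigma)=\frac{\operatorname{Re}(Z^2\overline Z)}{\tr\sigma}\qquad\text{for all positive semidefinite }\sigma\ne0.
\]
For small $|t|$, the Hessian of $W^*(\sigma)=\frac12|\sigma|^2+tW_1(\sigma)$ lies between $\frac12$ and $2$. Its convex conjugate $W$ is positively $2$-homogeneous and satisfies \eqref{structure} with $q=2$. Moreover $\D W=(\D W^*)^{-1}$.

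\smallskip\noindent\textbf{Step 2: the opening angle.}
For angles $\theta$ and $\beta$ put
\[
\bm=(\cos\theta,\sin\theta),\qquad\bb=(\cos\beta,\sin\beta),\qquad\sn=\sin(\theta-\beta),\qquad\cs=\cos(\theta-\beta).
\]
With $\perp$ the counterclockwise rotation by $\pi/2$, we have $\bm\cdot\bb=\bm^\perp\cdot\bb^\perp=\cs$ and $\bm\cdot\bb^\perp=-\bm^\perp\cdot\bb=\sn$. Consider the equation for $k$
\begin{equation}\label{k-eq}
\bb\cdot P\bb=k\,\bm\cdot P\bm,\qquad\text{where }P=\D W^*(k\,\bm\otimes\bm+\bb\otimes\bb).
\end{equation}
For $t=0$ it reads $1-k^2=0$. By the implicit function theorem and periodicity, for small $|t|$ it has a unique solution $k=k_t(\theta,\beta)$ near $1$. This solution is smooth, and $k_t=1+\frac t2\Gamma+O(t^2)$, where
\[
\Gamma(\theta,\beta)=(\partial_l-\partial_k)\,W_1(k\,\bm\otimes\bm+l\,\bb\otimes\bb)\big|_{k=l=1}.
\]
By uniqueness, $k_t=1$ whenever $\sn=0$. The argument of $W_1$ has trace $k+l$ and $Z=ke^{2i\theta}+le^{2i\beta}$, so that
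\[
Z^2\overline Z=(k^3+2kl^2)e^{2i\theta}+(l^3+2k^2l)e^{2i\beta}+k^2l\,e^{i(4\theta-2\beta)}+kl^2e^{i(4\beta-2\theta)}.
\]
It follows that
\[
\Gamma=\tfrac12\big(\cos2\beta-\cos2\theta+\cos(4\beta-2\theta)-\cos(4\theta-2\beta)\big),\qquad\int_0^{2\pi}\Gamma(\theta,\theta/2)\dd\theta=\pi.
\]
Let $\beta=\beta(\theta)$ solve $2\beta'=k_t(\theta,\beta)$ with $\beta(0)=0$. On bounded intervals,
\[
\beta(\theta)=\frac\theta2+\frac t4\int_0^\theta\Gamma(\vartheta,\vartheta/2)\dd\vartheta+O(t^2).
\]
The function $\theta-\beta(\theta)$ is strictly increasing, and it takes the value $\pi$ at $\theta_0=2\pi+\frac\pi2t+O(t^2)$. We fix a small $t<0$. Then $\pi<\theta_0<2\pi$, and $\sn>0$ on $(0,\theta_0)$.

\smallskip\noindent\textbf{Step 3: the stress.}
At $\theta=0$ and $\theta=\theta_0$ the function $\sn$ has simple zeros, and $\beta'=\frac12$. Therefore
\[
\varrho_0(\theta)=\exp\int_0^\theta3\big(\beta'-\tfrac12\big)\frac\cs\sn\dd\vartheta
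\]
is smooth and positive on $[0,\theta_0]$. The function $\varrho=\sn\varrho_0$ satisfies
\begin{equation}\label{rho}
\varrho'\sn=\varrho\,\cs\,\big(2\beta'-\tfrac12\big).
\end{equation}
Let $f=\frac43\varrho\,\sn^2$ and $\phi=r^{3/2}f(\theta)$. From \eqref{rho} we get $f'=2\varrho\,\sn\cs$ and $\frac32f+f''=\varrho(2\beta'+\cs^2)$. In the frame $(\bm,\bm^\perp)$, the stress $\sigma=\cof\nabla^2\phi$ has the components
\[
\sigma_{rr}=r^{-1/2}\big(\tfrac32f+f''\big),\qquad\sigma_{r\theta}=-\tfrac12r^{-1/2}f',\qquad\sigma_{\theta\theta}=\tfrac34r^{-1/2}f.
\]
Hence
\[
\sigma=r^{-1/2}\varrho\,S,\qquad\text{where }S=2\beta'\,\bm\otimes\bm+\bb\otimes\bb.
\]

\noindent\textbf{Step 4: the displacement.}
Let $P=\D W^*(S)$, $a=2\varrho_0\,\bm\cdot P\bm$ and
\[
u=r^{1/2}a(\theta)\,\bb^\perp.
\]
We claim that $\eps(u)=\D W^*(\sigma)$. By homogeneity it is enough to check this for $r=1$ and $0<\theta<\theta_0$. There
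\[
\nabla u=\tfrac a2\,\bb^\perp\otimes\bm+(a'\bb^\perp-a\beta'\bb)\otimes\bm^\perp,
\]
which gives
\begin{align*}
\bm\cdot\eps(u)\bm&=\tfrac12a\sn,&2\,\bm^\perp\cdot\eps(u)\bm&=a'\sn+a\cs\big(\tfrac12-\beta'\big),\\
\bb\cdot\eps(u)\bb&=a\beta'\sn,&2\,\bb^\perp\cdot\eps(u)\bb&=-a'\sn+a\cs\big(\tfrac12-\beta'\big).
\end{align*}
Set $Q=\eps(u)-\D W^*(\sigma)=\eps(u)-\varrho P$. By the definition of $a$ and by \eqref{k-eq}, we have $\bm\cdot Q\bm=\bb\cdot Q\bb=0$. Since $\sn\ne0$, it follows that
\[
Q=\xi\,(\bm^\perp\otimes\bb^\perp+\bb^\perp\otimes\bm^\perp)\qquad\text{for some scalar }\xi=\xi(\theta).
\]
In particular $Q:S=0$, and Euler's relation gives $W^*(\sigma)=\frac12\eps(u):\sigma=\varrho a\beta'\sn$. Differentiating in $\theta$, we get
\[
\D W^*(\sigma):\sigma'=\varrho'a\beta'\sn+\varrho\big(a'\beta'\sn+a\beta''\sn+a\beta'\cs(1-\beta')\big).
\]
On the other hand, $\sigma'=\varrho'S+\varrho S'$ with
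\[
S'=2\beta''\,\bm\otimes\bm+2\beta'(\bm^\perp\otimes\bm+\bm\otimes\bm^\perp)+\beta'(\bb^\perp\otimes\bb+\bb\otimes\bb^\perp),
\]
so that
\[
\eps(u):\sigma'=2\varrho'a\beta'\sn+\varrho\big(a'\beta'\sn+a\beta''\sn+3a\beta'\cs(\tfrac12-\beta')\big).
\]
Subtracting and using \eqref{rho}, we find
\[
Q:\sigma'=a\beta'\big(\varrho'\sn-\varrho\,\cs(2\beta'-\tfrac12)\big)=0.
\]
The form of $Q$ also gives $Q:\sigma'=2\xi\varrho\,\bm^\perp\cdot S'\bb^\perp=2\xi\varrho\beta'\sn$. Hence $\xi=0$, and the claim is proved.

\smallskip\noindent\textbf{Step 5: conclusion.}
We have $u\in W^{1,2}(\Omega;\R^2)$ and $\D W(\eps(u))=\sigma$. The strain is nonzero and homogeneous of degree $-1/2$, so it is not in $L^4(\Omega;\M)$. Let $\eta\in C_c^\infty(B_1)$ be equal to $1$ near the origin, and put $F=\cof\nabla^2((1-\eta)\phi)$. This field is bounded and symmetric. Since $f$ and $f'$ vanish at $0$ and $\theta_0$, we have $\eta\phi\in W^{2,2}_0(\Omega)$. Therefore $\sigma-F=\cof\nabla^2(\eta\phi)$ is an $L^2$-limit of divergence-free symmetric fields with compact support in $\Omega$. This proves \eqref{traction}.
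\end{proof}

\appendix
\section{A real-variable tool}\label{s:A}

We use the following special case of \cite[Thm.~4.2.3]{ShenBook}, which develops the method of \cite{CP}.

\begin{theorem}\label{thm:shen}
Let $2<p_1<p_2<\infty$ and $N_1>1$. There are $\eta_0>0$ and $C>0$, depending only on $d,p_1,p_2,N_1$, with the following property. Let $B_0$ be a ball, $\mathsf F\in L^2(4B_0)$ and $f\in L^{p_1}(4B_0)$. Suppose that for each ball $B\subset2B_0$ with $|B|\le2^{-d}|B_0|$ there are measurable functions $\mathsf F_B$ and $\mathsf R_B$ such that $|\mathsf F|\le|\mathsf F_B|+|\mathsf R_B|$ on $2B$, and
\begin{align}
\Big(\fint_{2B}|\mathsf R_B|^{p_2}\Big)^{1/p_2}&\le N_1\bigg[\Big(\fint_{4B}|\mathsf F|^2\Big)^{1/2}+\Big(\fint_{4B}|f|^2\Big)^{1/2}\bigg],\label{A1}\\
\Big(\fint_{2B}|\mathsf F_B|^2\Big)^{1/2}&\le2^{d/2}\bigg[\eta_0\Big(\fint_{4B}|\mathsf F|^2\Big)^{1/2}+\Big(\fint_{4B}|f|^2\Big)^{1/2}\bigg].\label{A2}
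\end{align}
Then $\mathsf F\in L^{p_1}(B_0)$, and
\[
\Big(\fint_{B_0}|\mathsf F|^{p_1}\Big)^{1/p_1}\le C\Big(\fint_{4B_0}|\mathsf F|^2\Big)^{1/2}+C\Big(\fint_{4B_0}|f|^{p_1}\Big)^{1/p_1}.
\]
\end{theorem}

\end{document}
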